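\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\X{{\mathcal X}}
\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
\newcommand\f{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\dd{\,{\rm d}}

\begin{document}

\title{Sharp rates in the parabolic-elliptic limit\\ of the planar Keller--Segel system\\ for all subcritical masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every nonnegative initial measure of mass less than $8\pi$, the solution of the doubly parabolic Keller--Segel system in the plane is shown to converge to that of the parabolic-elliptic system as the relaxation time $\tau$ vanishes. The error estimate is pointwise, global in time and uniform in the data. It is of order $\tau^{1/2}$ in general and of order $\tau$ for well prepared data, and both orders are optimal. For larger masses the estimate holds up to any time preceding the blow up. The main tool is a scale invariant bound for the linearization around an arbitrary nonnegative solution.
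\end{abstract}

\section{Introduction}

This paper compares two models of chemotaxis for a density of cells $u$ and a concentration of attractant $\f$. In the parabolic-elliptic Keller--Segel system
\begin{equation*}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla\f),\\
&\Delta\f+u=0,\\
&u(0)=u_0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0,
\tag{PE}
\end{equation*}
the attractant adjusts to the cells without delay. In the parabolic-parabolic system
\begin{equation*}
\left\{
\begin{aligned}
&u_t=\Delta u-\nabla\cdot(u\nabla\f),\\
&\tau\f_t=\Delta\f+u,\\
&u(0)=u_0,\quad \f(0)=\f_0,
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0,
\tag{PP}
\end{equation*}
it has a relaxation time $\tau>0$. We write $(u,\f)$ and $(u^\tau,\f^\tau)$ for the respective solutions, and ask how large $u^\tau-u$ is when $\tau$ is small.

\medskip
Nonnegative solutions of (PE) with mass $M<8\pi$ are global and decay like the heat kernel, whereas those with $M>8\pi$ blow up, see \cite{BDP,Na,We}. Bedrossian and Masmoudi \cite{BM} proved that (PE) is locally well posed for every finite measure $u_0\ge0$ whose atoms are smaller than $8\pi$. For (PP), global existence below $8\pi$ is due to Calvez and Corrias \cite{CC}, for data of finite free energy. Less is known about large times. Carrapatoso and Mischler \cite{CM} treat small $\tau$ and radial data close to a self-similar profile, and Hosono \cite{Ho} has recently proved that radial subcritical solutions stay bounded.

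\medskip
The convergence $u^\tau\to u$ was first proved by Raczy\'nski \cite{Ra}, for small pseudomeasures. Biler and Brandolese \cite{BB} obtained it in physical variables, using the norms
\begin{equation}\label{X}
\|u\|_\X=\operatorname*{ess\,sup}_{x\in\R^2,\,t>0}\,(t+|x|^2)|u(x,t)|,
\qquad \|u_0\|_E=\|e^{t\Delta}u_0\|_\X .
\end{equation}
They showed that $u^\tau\to u$ in $\X$ if $\f_0=0$ and $\|u_0\|_E$ is small, and they reached the rate $\tau^{1/2-\delta}$ under a smallness condition depending on $\delta>0$. Lemari\'e-Rieusset \cite{LR} treated small data in Morrey spaces. De Andrade and Planas \cite{AP} have extended the approach of \cite{BB} to fractional diffusion and $\f_0\ne0$, and described the initial layer. Their data are small too, and for classical diffusion their rates are $\tau^\kappa$, $\kappa<\frac12$.

Large data were handled by Kurokiba and Ogawa \cite{KO1,KO2} by means of maximal regularity, see also \cite{OS}. For bounded domains we refer to \cite{Mi,WWX}, and to \cite{RTY,BHTT} for rates and initial layers in related models. As far as we know, the large data results in the plane concern bounded time intervals and initial densities which are functions.

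\medskip
We remove the smallness assumption from the global result of \cite{BB} for nonnegative data, and we determine the exact rate. In the case $\f_0=0$, our result reads as follows. \emph{If $u_0\ge0$ is any measure of mass $M<8\pi$ and $\tau\le\tau_0(M)$, then}
\begin{equation}\label{main}
|u^\tau(x,t)-u(x,t)|\le C(M)\,\tau^{1/2}\,\bigl(e^{2t\Delta}u_0\bigr)(x)
\qquad\text{for all }x\in\R^2,\ t>0.
\end{equation}
No symmetry, moment or entropy condition is imposed, and the global existence of $u^\tau$ is part of the statement. Estimate \eqref{main} gives convergence in $L^\infty(0,\infty;L^1)$, in $\X$ if $u_0\in E$, however large $\|u_0\|_E$ is, and in the other topologies considered in \cite{BB}. If $\nabla\f_0=\nabla(-\Delta)^{-1}u_0$, the factor $\tau^{1/2}$ improves to $\tau$. These statements are contained in Theorem~\ref{T:sub}. They follow from Theorems~\ref{T:main} and~\ref{T:point}, which apply to any mass, before the blow up time of $u$. For the small sign-changing data of \cite{BB}, Theorem~\ref{T:small} gives the endpoint rate $\tau^{1/2}$.

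The bound $8\pi$ cannot be raised, because for $M\ge8\pi$ the limit problem has no nonnegative solution in $\X$. Section~\ref{S:opt} shows that neither rate can be improved, even for small data.

\medskip
There are two ingredients. The first is an exact formula for the difference between the two chemical responses (Lemma~\ref{L:id}). It replaces the H\"older estimates in time used in \cite{BB}. The second is the invertibility of the linearization of (PE) at a large solution, with a bound that depends only on a scale invariant norm of that solution (Proposition~\ref{P:lin}). Gronwall's lemma cannot give this, since it loses a fixed factor on each dyadic time interval. We rescale twice instead, and so reduce the question to the self-similar solutions. Our constants are therefore not explicit.

Deducing bounds from Liouville theorems by rescaling is a classical method, see e.g.\ \cite{PQS}. The idea that the stability of self-similar solutions governs the Cauchy problem for measures comes from Gallagher and Gallay \cite{GG} and from \cite{BM}, where a compactness and rigidity argument is also used for singular linear equations. The Lipschitz estimate of \cite{BM} is local in time and its constant depends on the measure. The spectral gap at the self-similar solutions is due to Campos and Dolbeault \cite{CD}.

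\section{The parabolic-elliptic system with measure data}

Let $g_t$ be the heat kernel. For $0<T\le\infty$ let $Q_T$ be the set of $(x,t)\in\R^2\times(0,\infty)$ with $t\le T$. For Borel functions on $Q_T$ put $[w]_p=\sup_{t\le T}t^{1-1/p}\|w(t)\|_p$, where $\|\cdot\|_\infty$ is the supremum norm. Densities $w$, drifts $b$ and fluxes $F$ will be measured in the Banach spaces with the norms
\[
\|w\|_{Y_T}=\max\{[w]_1,[w]_\infty\},\quad
\|b\|_{V_T}=\sup_{t\le T}t^{\frac12}\|b(t)\|_\infty,\quad
\|F\|_{\F_T}=\|t^{\frac12}F\|_{Y_T}.
\]
The index $T$ is often omitted. Clearly $[w]_p\le[w]_1^{1/p}[w]_\infty^{1-1/p}$ and $\|wb\|_\F\le\|w\|_Y\|b\|_V$. For $0\le\tau\le1$ define
\begin{equation}\label{DW}
\D(F)(t)=\int_0^t\nabla\cdot e^{(t-s)\Delta}F(s)\dd s,\qquad
W_\tau w(t)=\int_0^{t/\tau}\nabla e^{\sigma\Delta}w(t-\tau\sigma)\dd\sigma,
\end{equation}
with $t/0=\infty$. The $W_\tau$ are the operators of \cite{BB}, written in the fast time variable as in \cite{AP}. In particular $W_0=\nabla(-\Delta)^{-1}$ is the convolution with $-x/(2\pi|x|^2)$. A solution of (PE) is a function satisfying
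\begin{equation}\label{IPE}
u=e^{t\Delta}u_0-\D(uW_0u).
\end{equation}
Except in Lemma~\ref{L:id} and Theorem~\ref{T:small}, $u_0$ is a finite nonnegative measure, and $M$ is its mass. Solutions in $Y_T$ are smooth, conserve mass, and tend weakly to $u_0$ as $t\to0$.

We use two facts from \cite[Theorems 1 and 2, Proposition 1]{BM}. In the first one they are combined with the usual continuation of bounded integrable solutions.

\begin{itemize}
\item[(A)] If all atoms of $u_0$ are smaller than $8\pi$, then (PE) has a maximal nonnegative solution, defined for $t<T^*$, which belongs to $Y_T$ for each $T<T^*$. Every nonnegative solution in some $Y_T$ is a restriction of it. If $T^*<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\to T^*$.
\item[(B)] For $u_0=m\delta_0$, $0<m<8\pi$, this solution is $U_m(x,t)=t^{-1}n(x/\sqrt t)$, where $n$ is smooth, positive, radially nonincreasing and of mass $m$.
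\end{itemize}

We put $U_0=0$. The radial profile equation is $\nabla n=n(W_0n-\xi/2)$. With $r=|\xi|$ and $W_0n=-\nu(r)\xi/r$, we have
\begin{equation}\label{prof}
(r\nu)'=rn,\qquad n'=-n\Bigl(\nu+\frac r2\Bigr),\qquad 0<\nu\le\min\Bigl\{\frac{n(0)r}2,\frac4r\Bigr\}.
\end{equation}
Hence $c(1+r)^{-4}e^{-r^2/4}\le n\le n(0)e^{-r^2/4}$.

The next theorem identifies the solutions to which our results apply. The decay estimate in it is essentially known, cf.\ \cite{Na,We}. We give a proof because we need its uniformity in the data.

\begin{theorem}\label{T:PE}
{\rm(i)} If (PE) has a nonnegative solution in $Y_T$, then all atoms of $u_0$ are smaller than $8\pi$, so that this solution is unique. If $T=\infty$, then $M<8\pi$.

{\rm(ii)} For each $M_0<8\pi$ there is $K(M_0)$ such that, if $M\le M_0$, the solution is global and $\|u\|_{Y_\infty}\le K(M_0)$.
\end{theorem}

Two lemmata, which are used throughout the paper, come first.

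\begin{lemma}\label{L:est}
With an absolute constant $C$, and for $0\le\tau\le1$,
\begin{gather}
\|\D(F)\|_Y\le C\|F\|_\F,\qquad \|W_\tau w\|_V\le C\|w\|_Y,\label{basic}\\
[\D(vW_0w)]_1\le C[v]_{4/3}[w]_{4/3}.\label{HLS}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $\|\nabla g_t\|_1=ct^{-1/2}$ and $\|\nabla g_t\|_\infty=c't^{-3/2}$. If $\|F\|_\F=1$, then $\|\D(F)(t)\|_1\le C\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s\le C$ and
\[
\|\D(F)(t)\|_\infty\le C\int_0^{t/2}(t-s)^{-\frac32}s^{-\frac12}\dd s+C\int_{t/2}^t(t-s)^{-\frac12}s^{-\frac32}\dd s\le\frac Ct.
\]
The integrand defining $W_\tau w(t)$ is bounded by $C\sigma^{-1/2}t^{-1}[w]_\infty$ for $\sigma\le t/2$, and by $C\sigma^{-3/2}[w]_1$ for $\sigma\ge t/2$. This proves \eqref{basic}. Estimate \eqref{HLS} follows from the Hardy--Littlewood--Sobolev inequality $\|W_0w\|_4\le C\|w\|_{4/3}$.
\end{proof}

\begin{lemma}\label{L:comp}
Fix $T<\infty$ and $0\le\tau\le1$.

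{\rm(i)} If $(F_k)$ is bounded in $\F_T$, a subsequence of $\D(F_k)$ converges locally uniformly in $Q_T$.

{\rm(ii)} The operators $\D$ and $W_\tau$ commute with pointwise limits of sequences bounded in $\F_T$ and $Y_T$, respectively.

{\rm(iii)} Let $u_k\ge0$, $\|u_k\|_Y\le K$, let $\mu_k\ge0$ be measures of bounded mass, and suppose that $u_k-e^{t\Delta}\mu_k+\D(u_kW_\tau u_k)\to0$ in $Y_T$. Then, along a subsequence, $\mu_k\to\mu$ vaguely and $u_k\to u$ pointwise, where $\|u\|_Y\le K$ and $u=e^{t\Delta}\mu-\D(uW_\tau u)$.
\end{lemma}

\begin{proof}
For $t\ge t_0>0$ and small $\eta$, the times $s<\eta$ and $s>t-\eta$ contribute at most $C(t_0)\eta^{1/2}$ to $\D(F_k)(x,t)$. The rest of the integral is Lipschitz in $(x,t)$, uniformly in $k$. Thus (i) follows from the Arzel\`a--Ascoli theorem. For (ii), apply dominated convergence first in the space variable, and then in $s$ or $\sigma$ with the majorants of the preceding proof. Finally, (iii) follows from (i), (ii) and Fatou's lemma, since vague convergence implies $e^{t\Delta}\mu_k\to e^{t\Delta}\mu$ pointwise.
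\end{proof}

By \emph{rescaling at $(y,\ell)$} we mean replacing $w$ by $\ell w(y+\sqrt\ell x,\ell t)$, and a measure $\mu$ by $\mu(y+\sqrt\ell\,\cdot)$. This maps $Y_T$ isometrically onto $Y_{T/\ell}$ and commutes with the maps $(v,w)\mapsto\D(vW_\tau w)$. We also recall the standard symmetrization formula
\begin{equation}\label{sym}
\int u\,W_0u\cdot\Psi\dd x=-\frac1{4\pi}\iint\frac{(x-y)\cdot(\Psi(x)-\Psi(y))}{|x-y|^2}u(x)u(y)\dd x\dd y .
\end{equation}
Its right hand side is bounded by $C\|u\|_1^2\|\nabla\Psi\|_\infty$.

\begin{proof}[Proof of Theorem~\ref{T:PE}]
Take $0\le\phi\in C_c^\infty$ equal to $|x|^2$ in the unit disc, and let $\phi_R=R^2\phi(\cdot/R)$. By \eqref{sym}, a nonnegative solution of mass $m$ satisfies
\begin{equation}\label{vir}
\Bigl|\frac{\rm d}{{\rm d}t}\int u\phi_R\dd x-4m\Bigl(1-\frac m{8\pi}\Bigr)\Bigr|\le C(1+m)\int_{|x|>R}u\dd x .
\end{equation}

(i) Suppose first that $u_0=m\delta_0$, $m>0$. Integrating \eqref{vir} and letting $R\to\infty$ gives $0<\int|x|^2u(t)\le4m(1-m/8\pi)t$, so $m<8\pi$. In general, rescale at $(a,\ell)$ and let $\ell\to0$. Lemma~\ref{L:comp} yields a solution with the datum $u_0(\{a\})\delta_0$, so $u_0(\{a\})<8\pi$. If $T=\infty$, the limit $\ell\to\infty$ yields a solution with the datum $M\delta_0$.

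(ii) By (A), it suffices to bound $[u]_\infty$ uniformly over all nonnegative solutions $u\in Y_T$, $T<\infty$, of mass at most $M_0$. Suppose that $A_k=[u_k]_\infty\to\infty$. Choose $(x_k,t_k)$ with $t_ku_k(x_k,t_k)\ge A_k/2$, and put $\ell_k=1/u_k(x_k,t_k)$. The solutions $\ell_ku_k(x_k+\sqrt{\ell_k}x,t_k+\ell_kt)$ are bounded by $4$ for $-A_k/4\le t\le0$. Apply Lemma~\ref{L:comp} from the initial times $-1,-2,\dots$ and take a diagonal subsequence. We obtain a solution $v\ge0$ on $(-\infty,0]$ with $v(0,0)=1$ and constant mass $m\in(0,M_0]$.

For a cut-off function $\chi$, \eqref{sym} gives $|\frac{\rm d}{{\rm d}t}\int v\chi(x/R)\dd x|\le CR^{-2}$. Hence $\int_{|x|>R}v(t)\le C\eta+o(1)$ as $R\to\infty$, uniformly for $-\eta R^2\le t\le0$. If $\eta$ is small and fixed, \eqref{vir} implies $\int v(0)\phi_R\ge c\eta R^2$ for large $R$, with $c>0$. This is impossible, because $\int v(x,0)\phi(x/R)\dd x\to0$ by dominated convergence.
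\end{proof}

\begin{remark}\label{R:thr}
A nonnegative $u_0\in E$ is a finite measure, since $M=\lim_{t\to\infty}4\pi t\,e^{t\Delta}u_0(0)\le4\pi\|u_0\|_E$. If $u\in\X$ is a corresponding nonnegative solution, then $[u]_\infty$ and $[u]_{4/3}$ are finite, and so is $[u]_1$ by \eqref{HLS}. Thus such a solution can exist only if $M<8\pi$.
\end{remark}

\section{The parabolic-parabolic system and its initial layer}

A solution of (PP) is a function $u^\tau$ satisfying
\begin{equation}\label{IPP}
u^\tau=e^{t\Delta}u_0-\D(u^\tau\nabla\f^\tau),\qquad
\nabla\f^\tau=W_\tau u^\tau+e^{\frac t\tau\Delta}\nabla\f_0 .
\end{equation}
Here $\f_0$ is a tempered distribution, and only its gradient matters. The incompatibility of the data is measured by the $\dot B^{-1}_{\infty,\infty}$ norm
\[
d_0=\sup_{\sigma>0}\sigma^{\frac12}\bigl\|e^{\sigma\Delta}(\nabla\f_0-W_0u_0)\bigr\|_\infty,
\]
and the small parameter of the problem is
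\begin{equation}\label{eps}
\ve=\tau+d_0\,\tau^{1/2}.
\end{equation}
We have $d_0\le CM$ if $\f_0=0$, and more generally $d_0\le C(M+\|\f_0\|_{BMO})$. The data are called \emph{well prepared} if $d_0=0$.

Let $P_\rho=\int_\rho^\infty\nabla e^{\sigma\Delta}\dd\sigma=W_0e^{\rho\Delta}$. On functions given by a Duhamel formula, $W_\tau$ can be computed exactly.

\begin{lemma}\label{L:id}
Let $0<\tau<1$ and $u=e^{t\Delta}u_0-\D(F)$, where $\sup_{\sigma>0}\sigma\|e^{\sigma\Delta}u_0\|_\infty<\infty$ and $\|F(s)\|_{4/3}\le As^{-3/4}$. Then
\begin{equation}\label{id}
(W_\tau-W_0)u(t)=-P_{t/\tau}u_0+\tau W_\tau u(t)+R_\tau(t),
\end{equation}
where
\[
R_\tau(t)=\int_0^tP_{(t-s)/\tau}\nabla\cdot F(s)\dd s,\qquad \|R_\tau\|_V\le CA\tau^{3/4}.
\]
In particular,
\begin{equation}\label{WD}
\|(W_\tau-W_0)\D(F)\|_V\le C\tau^{3/4}\|F\|_\F .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le s<t$, the substitution $\sigma=(t-s')/\tau+s'-s$ gives
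\[
\frac{1-\tau}\tau\int_s^t\nabla e^{\frac{t-s'}\tau\Delta}e^{(s'-s)\Delta}\dd s'
=\int_{t-s}^{(t-s)/\tau}\nabla e^{\sigma\Delta}\dd\sigma=P_{t-s}-P_{(t-s)/\tau}.
\]
Apply this to $u_0$ with $s=0$. Apply it also to $-\nabla\cdot F(s)$ and integrate over $s\in(0,t)$. The left hand sides add up to $(1-\tau)W_\tau u(t)$, and the terms containing $P_{t-s}$ add up to $W_0u(t)$. This is \eqref{id}. All the integrals converge absolutely, because $\|\nabla^2g_\sigma\|_4=c\sigma^{-7/4}$. For the same reason,
\begin{equation}\label{P1}
\|P_\rho\nabla\cdot F(s)\|_\infty\le CA\rho^{-3/4}s^{-3/4},
\end{equation}
which implies the bound for $R_\tau$. Taking $u_0=0$ and using \eqref{basic}, we get \eqref{WD}.
\end{proof}

The flux of a solution of (PE) has an additional cancellation, which improves the remainder.

\begin{proposition}\label{P:cons}
Let $u$ solve (PE), $\|u\|_{Y_T}\le K$, and $0<\tau<1$. Then the defect
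\[
\zeta_\tau=W_\tau u+e^{\frac t\tau\Delta}\nabla\f_0-W_0u
\]
satisfies $\|\zeta_\tau\|_{V_T}\le d_0\tau^{1/2}+C(K+K^2)\tau$.
\end{proposition}

\begin{proof}
By \eqref{id} with $F=uW_0u$,
\[
\zeta_\tau(t)=e^{\frac t\tau\Delta}(\nabla\f_0-W_0u_0)+\tau W_\tau u(t)+\tau\int_0^{t/\tau}P_\rho\nabla\cdot F(t-\tau\rho)\dd\rho .
\]
The first two terms are bounded in $V$ by $d_0\tau^{1/2}$ and $CK\tau$. For $\rho\le t/2$ the last integrand is at most $CK^2\rho^{-3/4}t^{-3/4}$, by \eqref{P1}. On the other hand, \eqref{sym} gives
\[
\|\nabla e^{\sigma\Delta}\nabla\cdot F(s)\|_\infty\le CK^2\|\nabla^3g_\sigma\|_\infty\le CK^2\sigma^{-5/2}.
\]
So for $\rho\ge t/2$ the integrand is at most $CK^2\rho^{-3/2}$. The integral is therefore bounded by $CK^2t^{-1/2}$.
\end{proof}

In the setting of \cite{BB}, where $u_0$ may change sign and need not be a measure, Lemma~\ref{L:id} is all that is needed for the endpoint rate. The proofs of \cite[Lemmas 2.2, 2.3 and 3.1]{BB} give
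\begin{equation}\label{BBest}
\|\D(wb)\|_\X\le C\|w\|_\X\|b\|_{V_\infty},\qquad \|W_\tau w\|_{V_\infty}\le C\|w\|_\X .
\end{equation}
For small $u_0\in E$ and $\f_0=0$, the contraction argument of that paper then produces solutions $u$ and $u^\tau$ of norm at most $2\|u_0\|_E$ in $\X$.

\begin{theorem}\label{T:small}
There are absolute constants $c,C>0$ such that, if $\|u_0\|_E<c$ and $\f_0=0$, then $\|u^\tau-u\|_\X\le C\|u_0\|_E^2\,\tau^{1/2}$ for $0<\tau<1$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:id} applies to $u$ with $A=C\|u\|_\X^2$, and $\|P_\rho u_0\|_\infty\le C\|u_0\|_E\,\rho^{-1/2}$. Hence $\|(W_\tau-W_0)u\|_V\le C\|u_0\|_E\,\tau^{1/2}$. The difference $w=u^\tau-u$ satisfies
\[
w=-\D\bigl(wW_\tau u^\tau+uW_\tau w+u(W_\tau-W_0)u\bigr).
\]
By \eqref{BBest}, the first two terms contribute at most $\frac12\|w\|_\X$ if $c$ is small, and the third at most $C\|u_0\|_E^2\tau^{1/2}$.
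\end{proof}

\section{The $\tau\searrow0$ limit for large data}

\subsection{Linearization of (PE) at a large solution}

For a solution $u$ of (PE) and $\theta\in\{0,1\}$ let
\[
L_u^\theta w=\D(wW_0u+\theta\,uW_0w).
\]
The operator $I+L^1_u$ is the linearization of \eqref{IPE}. The operator $I+L^0_u$, in which the drift is frozen, is needed for positivity and for the pointwise estimates. This subsection is devoted to the following result.

\begin{proposition}\label{P:lin}
Let $T<\infty$, $\theta\in\{0,1\}$, and let $u\ge0$ solve (PE) with $\|u\|_{Y_T}\le K$. Then $I+L_u^\theta$ is invertible on $Y_T$, and the norm of the inverse is bounded by a constant depending only on $K$.
\end{proposition}

Let $Z_T\subset Y_T$ be the space with the norm $\|w\|_{Z_T}=\sup_{Q_T}|w(x,t)|/g_{3t/2}(x)$.

\begin{lemma}\label{L:gauss}
There is a bounded function $\omega$ on $[0,\infty)$, decreasing to $0$, such that
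\[
|\D(wb)(x,t)|\le\omega\bigl(|x|/\sqrt t\bigr)\,\|w\|_Z\|b\|_V\,g_{3t/2}(x).
\]
\end{lemma}

\begin{proof}
We have $|\nabla g_t|\le Ct^{-1/2}g_{5t/4}$. Put $s=\sigma t$ in \eqref{DW}, and let $a(\sigma)=\frac54(1-\sigma)+\frac32\sigma$. The semigroup property gives the estimate with
\[
\omega(r)=C\int_0^1\exp\Bigl(-\frac{r^2}4\Bigl(\frac1{a(\sigma)}-\frac23\Bigr)\Bigr)\frac{{\rm d}\sigma}{\sqrt{\sigma(1-\sigma)}}.
\]
This function decreases to $0$, since $a(\sigma)<\frac32$ for $\sigma<1$.
\end{proof}

The next lemma reduces invertibility to an a priori estimate.

\begin{lemma}\label{L:volt}
Let $T<\infty$ and $Lw=\D(wb+vW_0w)$, where $b\in V_T$ and $v\in Y_T$.

{\rm(i)} For $\eta>0$, the series $\sum_j(-L)^j$ converges, and inverts $I+L$, on the subspace of $Y_T$ of functions vanishing for $t\le\eta$. If $v=0$, the same holds in $Z_T$.

{\rm(ii)} Suppose that $\|w\|_Y\le C_0\|w+Lw\|_Y$ for all $w\in Y_T$. Then $I+L$ is invertible on $Y_T$, and $(I+L)^{-1}f$ is the pointwise limit of $w_\eta=(I+L)^{-1}(f{\bf1}_{t>\eta})$ as $\eta\to0$. If $v=0$, then $(I+L)^{-1}e^{t\Delta}\mu\ge0$ for every finite measure $\mu\ge0$.
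\end{lemma}

\begin{proof}
On the subspace in (i) we have $\|Lw\|_{Y_t}\le C\int_0^t(t-s)^{-1/2}\|w\|_{Y_s}\dd s$, with $C$ depending on $\eta,T,b,v$. The same holds for the norms of $Z_t$ if $v=0$. By iteration, $L$ has spectral radius zero there.

In (ii), $\|w_\eta\|_Y\le C_0\|f\|_Y$. By Lemma~\ref{L:comp}, every sequence $\eta\to0$ has a subsequence along which $w_\eta=f{\bf1}_{t>\eta}-Lw_\eta$ converges pointwise to a solution $w\in Y_T$ of $w+Lw=f$. This solution is unique by assumption. If $v=0$ and $f=e^{t\Delta}\mu$, then for $t>\eta$ the function $w_\eta$ solves $w_t=\Delta w-\nabla\cdot(wb)$, with a bounded drift and the initial value $e^{\eta\Delta}\mu\ge0$. Hence $w_\eta\ge0$.
\end{proof}

We turn to the self-similar solutions. Inequalities of the following kind are proved in \cite{CD} and in an appendix of \cite{BM}. The version we need has a short direct proof.

\begin{lemma}\label{L:coer}
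Let $n$ be the profile of $U_m$, $0<m<8\pi$, and let $\gamma=1+1/n(0)$. If $f\in C^1(\R^2)$, $f=O(e^{-|\xi|^2/7})$, $\int f=0$ and $\psi=(-\Delta)^{-1}f$, then
\[
\int\frac{f^2}n\ge\gamma\int|\nabla\psi|^2=\gamma\int f\psi .
\]
\end{lemma}

\begin{proof}
At infinity $\psi=O(r^{-1})$ and $\nabla\psi=O(r^{-2})$, which justifies the equality. For positive functions $a,p$ on $(0,\infty)$, expanding $\int ap^2((q/p)')^2\dd r\ge0$ gives
\begin{equation}\label{hardy}
\int_0^\infty a\,(q')^2\dd r\ge-\int_0^\infty\frac{(ap')'}p\,q^2\dd r,
\end{equation}
provided that $ap'q^2/p$ vanishes at $0$ and at $\infty$. The radial part of $f$ and the remainder are orthogonal for both quadratic forms, so we treat them separately.

Let $f$ be radial. Put $q=-r\psi'=\int_0^rf\rho\dd\rho$, which is $O(r^2)$ at $0$ and $O(e^{-r^2/7})$ at infinity. Take $a=1/(rn)$ and $p=r^2n$. By \eqref{prof}, $ap'=2-r\nu-r^2/2$ and $-(ap')'/p=(1+1/n)/r\ge\gamma/r$. The boundary terms vanish, and \eqref{hardy} is the required inequality.

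Now let $f$ have zero mean on every circle centred at the origin. Then so has $\psi$, and $\psi(0)=0$. Use \eqref{hardy} on each ray, with $q=\psi$, $a=r$ and $p=\nu$. By \eqref{prof}, the function $r\nu'/\nu=rn/\nu-1$ is bounded, and
\[
-\frac{(r\nu')'}\nu+\frac1r=-\frac{rn'}\nu=rn\Bigl(1+\frac r{2\nu}\Bigr)\ge\gamma rn .
\]
With Wirtinger's inequality this gives $\int|\nabla\psi|^2\ge\int(\psi_r^2+r^{-2}\psi^2)\ge\gamma\int n\psi^2$. Consequently,
\[
\int|\nabla\psi|^2=\int f\psi\le\Bigl(\int\frac{f^2}n\Bigr)^{1/2}\Bigl(\frac1\gamma\int|\nabla\psi|^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:liou}
Let $U=U_m$, $0\le m<8\pi$, and $\theta\in\{0,1\}$. If $w\in Y_1$ and $w+L_U^\theta w=0$, then $w=0$.
\end{lemma}

\begin{proof}
We may assume $m>0$. We first show that $w$ has Gaussian decay. Let $\chi$ be the indicator function of $\{|x|<R\sqrt t\}$, and let $b=(1-\chi)W_0U$. Then $\|b\|_V\le4/R$ by \eqref{prof}, and
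\[
w+\D(wb)=-\D(\chi wW_0U+\theta UW_0w).
\]
Since $\chi w$ and $U$ belong to $Z_1$, so does the right hand side, by Lemma~\ref{L:gauss}. For large $R$ the operator $w\mapsto\D(wb)$ has norm less than one both on $Y_1$ and on $Z_1$. Hence $w\in Z_1$. Also $\int w(t)=0$, because $w$ is in the range of $\D$.

For $t>0$, $w$ is a classical solution of
\[
w_t-\Delta w+W_0U\cdot\nabla w-(1+\theta)Uw=-\theta\,\nabla U\cdot W_0w .
\]
For $\frac12\le t\le1$ we have $|w|\le Ce^{-|x|^2/6}$, and the derivatives of $U$ obey the same bound. On this strip $W_0w$ is bounded and uniformly H\"older continuous, by the integral equation. Apply the interior Schauder estimates on the cylinders $B(x,1)\times[\frac12,1]$ to $w$ and to its rescalings at $(0,\ell)$, $\ell\le1$. Writing $w(x,t)=t^{-1}f(x/\sqrt t,\log t)$, we find that $f(\xi,s)$, $\nabla f$, $\nabla^2f$ and $f_s$ are $O(e^{-|\xi|^2/7})$, uniformly in $s\le0$. As $\frac27>\frac14$, this justifies the integrations below.

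In the new variables,
\[
f_s=\nabla\cdot(n\nabla h),\qquad h=\frac fn-\theta(-\Delta)^{-1}f .
\]
The function $J(s)=\int fh$ is bounded on $(-\infty,0]$, and $J'=-2\int n|\nabla h|^2$. By Lemma~\ref{L:coer}, $J\ge(1-1/\gamma)\int f^2/n$. A finite measure $e^{-\Phi}{\rm d}\xi$, with $\Phi$ smooth and $\xi\cdot\nabla\Phi\ge|\xi|$ for large $|\xi|$, satisfies the Poincar\'e inequality \cite{BBCG}. By \eqref{prof}, this applies to $n\dd\xi$. If $\bar h$ is the mean of $h$ for that measure, then
\[
J=\int f(h-\bar h)\le CJ^{1/2}\Bigl(\int n|\nabla h|^2\Bigr)^{1/2}.
\]
Thus $J'\le-cJ$ and $J(s)\le e^{-c(s-s_0)}J(s_0)$. Letting $s_0\to-\infty$ gives $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lin}]
By Lemma~\ref{L:volt}, it suffices to prove $\|w\|_Y\le C(K)\|w+L_u^\theta w\|_Y$. If this fails, there are solutions $u_k\ge0$ and functions $w_k$ on $Q_{T_k}$ with
\begin{equation}\label{bad}
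\|u_k\|_{Y_{T_k}}\le K,\qquad\|w_k\|_{Y_{T_k}}=1,\qquad\|w_k+L_{u_k}^\theta w_k\|_{Y_{T_k}}\to0 .
\end{equation}

\emph{First rescaling.} By \eqref{HLS},
\begin{equation}\label{novan}
[w_k]_1\le CK[w_k]_{4/3}+o(1)\le CK[w_k]_\infty^{1/4}+o(1).
\end{equation}
So $[w_k]_\infty$ stays away from zero, and there are $(x_k,t_k)\in Q_{T_k}$ with $t_k|w_k(x_k,t_k)|\ge c>0$. Rescale $u_k$ and $w_k$ at $(x_k,t_k)$, and restrict them to $Q_1$. By Lemma~\ref{L:comp}, a subsequence converges pointwise to a pair $u,w\in Y_1$. Here $u\ge0$ solves (PE), its datum $\mu$ is the vague limit of the rescaled data, and
\[
\|u\|_{Y_1}\le K,\qquad w+L_u^\theta w=0,\qquad w(0,1)\ne0 .
\]

\emph{Second rescaling.} By Lemma~\ref{L:volt}(i), $w$ does not vanish identically on any $Q_{1/k}$. Therefore \eqref{bad} also holds for the new sequence
\[
T_k=1/k,\qquad u_k=u,\qquad w_k=w/\|w\|_{Y_{1/k}}.
\]
Repeating the first step, we get a pair $\tilde u,\tilde w$ with the same properties as $u,w$. The datum $\tilde\mu$ of $\tilde u$ is now a vague limit of $\mu(x_k+\sqrt{t_k}\,\cdot)$, where $\mu$ is fixed and $t_k\to0$.

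We may assume that either $|x_k|\to\infty$ or $x_k\to x_*$. In the first case $\tilde\mu=0$. In the second, $\mu\bigl(B(x_k,R\sqrt{t_k})\setminus\{x_*\}\bigr)\to0$ for every $R$, so only the atom at $x_*$ can contribute to the limit. In both cases $\tilde\mu=m\delta_a$ for some $m\ge0$ and $a\in\R^2$. By Theorem~\ref{T:PE}(i), $m<8\pi$ and $\tilde u$ is a translate of $U_m$. Lemma~\ref{L:liou} gives $\tilde w=0$, which contradicts $\tilde w(0,1)\ne0$.
\end{proof}

\subsection{The limit in scale invariant norms}

We can now prove the first main theorem. It makes no assumption on the total mass beyond the bound $K$.

\begin{theorem}\label{T:main}
For every $K\ge1$ there are $\ve_0\in(0,1)$ and $C$ with the following property. Let $0<T\le\infty$, and let $u\ge0$ be a solution of (PE) with $\|u\|_{Y_T}\le K$. If $\ve=\tau+d_0\tau^{1/2}\le\ve_0$, then (PP) has exactly one nonnegative solution with $\|u^\tau\|_{Y_T}\le2K$, and
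\begin{equation}\label{rate}
\|u^\tau-u\|_{Y_T}+\|\nabla\f^\tau-\nabla\f\|_{V_T}\le C\ve .
\end{equation}
\end{theorem}

\begin{proof}
All constants will depend only on $K$. We may assume $T<\infty$, since the solutions on different intervals then agree by uniqueness.

\emph{Existence.} The drift associated by \eqref{IPP} with $u+w$ is $W_0u+\zeta_\tau+W_\tau w$. Thus $u+w$ solves (PP) if and only if $w=\D(F)$, where
\begin{equation}\label{flux}
F=uW_0u-(u+w)(W_0u+\zeta_\tau+W_\tau w).
\end{equation}
We take $F$ as the unknown, in order to use \eqref{WD}. Define $\mathcal A:Y\to\F$ by $\mathcal Aw=wW_0u+uW_0w$. Then \eqref{flux} becomes $(I+\mathcal A\D)F=-N(F)$, with
\[
N(F)=(u+w)\zeta_\tau+wW_\tau w+u(W_\tau-W_0)w,\qquad w=\D(F).
\]
Since $\D\mathcal A=L_u^1$, the operator $I+\mathcal A\D$ has the inverse $I-\mathcal A(I+L_u^1)^{-1}\D$ on $\F$. Its norm is at most $C$, by Proposition~\ref{P:lin}. Proposition~\ref{P:cons}, \eqref{basic} and \eqref{WD} give $\|N(0)\|_\F\le C\ve$ and
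\[
\|N(F)-N(F')\|_\F\le C\bigl(\ve+\tau^{3/4}+\|F\|_\F+\|F'\|_\F\bigr)\|F-F'\|_\F .
\]
So there is $\rho=\rho(K)>0$ such that, for small $\ve_0$, the map $-(I+\mathcal A\D)^{-1}N$ is a contraction of the ball $\|F\|_\F\le\rho$. Its fixed point satisfies $\|F\|_\F\le C\ve$. This gives a solution $u^\tau$ satisfying \eqref{rate}, and $\|u^\tau\|_Y\le2K$ if $\ve_0$ is small.

\emph{Positivity.} By \eqref{rate}, the operator $w\mapsto w+\D(w\nabla\f^\tau)$ differs from $I+L_u^0$ by $O(\ve)$ in norm. For small $\ve_0$ it therefore has an inverse $S_\tau$ on $Y$, of norm at most $C$. By Lemma~\ref{L:volt}(ii), $u^\tau=S_\tau e^{t\Delta}u_0\ge0$.

\emph{Uniqueness.} Let $v=u+w$ be a nonnegative solution with $\|v\|_Y\le2K$. The flux \eqref{flux} has norm at most $C(\|w\|_Y+\ve)$. Hence there is $\rho'=\rho'(K)>0$ such that $\|w\|_Y\le\rho'$ implies $v=u^\tau$, if $\ve_0$ is small.

Suppose that no choice of $\ve_0$ ensures $\|w\|_Y\le\rho'$. Then there are $T_k,\tau_k$, data, and corresponding $u_k,v_k,w_k$, with $\ve_k\to0$ and $\|w_k\|_Y>\rho'$. The fluxes are bounded. By \eqref{WD} and Proposition~\ref{P:cons}, the drift of $v_k$ is
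\[
W_0v_k+\zeta_{\tau_k}+(W_{\tau_k}-W_0)w_k=W_0v_k+o(1)\quad\text{in }V.
\]
Thus $v_k$ satisfies \eqref{IPE} up to an error that tends to zero in $Y$, and $w_k=-\D(w_kW_0v_k+u_kW_0w_k)+o(1)$. As in \eqref{novan}, we find points with $t_k|w_k(x_k,t_k)|\ge c>0$. Rescale at these points and apply Lemma~\ref{L:comp}(iii) to $u_k$ and $v_k$. The limits are two nonnegative solutions of (PE) in $Y_1$ which have the same datum and differ at $(0,1)$. This contradicts Theorem~\ref{T:PE}(i).
\end{proof}

\subsection{Pointwise estimates and stronger topologies}

Once the drifts are known to be close, $u$ and $u^\tau$ can be viewed as solutions of two linear equations. Comparing the fundamental solutions of these equations localizes the error.

\begin{theorem}\label{T:point}
Under the assumptions of Theorem~\ref{T:main}, and with $C$ depending only on $K$, we have in $Q_T$
\[
u+u^\tau\le Ce^{2t\Delta}u_0,\qquad |u^\tau-u|\le C\ve\,e^{2t\Delta}u_0 .
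\]
\end{theorem}

\begin{proof}
Again let $T<\infty$. Let $S$ be either $S_0=(I+L_u^0)^{-1}$ or the operator $S_\tau$ of the preceding proof, and let $b$ be the corresponding drift. We claim that
\begin{equation}\label{SZ}
\|Sf\|_Z\le C\|f\|_Z .
\end{equation}
By Lemma~\ref{L:volt}(i), $w_\eta=S(f{\bf1}_{t>\eta})$ belongs to $Z$. Choose $R=R(K)$ so that $\omega(R)\|b\|_V\le\frac12$. For $|x|\ge R\sqrt t$, the equation for $w_\eta$ and Lemma~\ref{L:gauss} give
\[
|w_\eta|\le\bigl(\|f\|_Z+\tfrac12\|w_\eta\|_Z\bigr)g_{3t/2}.
\]
For $|x|\le R\sqrt t$, the bound for $S$ on $Y$ gives
\[
|w_\eta|\le Ct^{-1}\|f\|_Y\le C\|f\|_Z\,g_{3t/2}.
\]
Hence $\|w_\eta\|_Z\le C\|f\|_Z$, and \eqref{SZ} follows as $\eta\to0$. The argument and the constant are unchanged if the Gaussian defining $Z$ is centred at any $y\in\R^2$.

Let $\Gamma^0_y$ and $\Gamma^\tau_y$ be the images of $g_t(x-y)$ under $S_0$ and $S_\tau$. Then
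\[
\Gamma^\tau_y-\Gamma^0_y=-S_\tau\D\bigl(\Gamma^0_y(\nabla\f^\tau-\nabla\f)\bigr).
\]
From \eqref{SZ}, \eqref{rate} and Lemma~\ref{L:gauss} we obtain
\[
|\Gamma^0_y|+|\Gamma^\tau_y|\le Cg_{3t/2}(x-y),\qquad|\Gamma^\tau_y-\Gamma^0_y|\le C\ve\,g_{3t/2}(x-y).
\]
These kernels are measurable in $(x,t,y)$, by the construction in Lemma~\ref{L:volt}. By Fubini's theorem, $\int\Gamma^\tau_y\dd u_0(y)$ belongs to $Y$ and solves $w+\D(w\nabla\f^\tau)=e^{t\Delta}u_0$. It is therefore equal to $u^\tau$. Likewise $u=\int\Gamma^0_y\dd u_0(y)$. It remains to note that $g_{3t/2}\le\frac43g_{2t}$.
\end{proof}

For subcritical masses, the bound $K$ is supplied by Theorem~\ref{T:PE}.

\begin{theorem}\label{T:sub}
For every $M_0<8\pi$ there are $\ve_0,C>0$ with the following property. Let $u_0\ge0$ be a measure of mass at most $M_0$, and let $\ve=\tau+d_0\tau^{1/2}\le\ve_0$. Then $u$ and the solution $u^\tau$ of Theorem~\ref{T:main} are global, and
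\[
|u^\tau-u|\le C\ve\,e^{2t\Delta}u_0,\qquad|\nabla\f^\tau-\nabla\f|\le C\ve\,t^{-1/2}\qquad\text{in }\R^2\times(0,\infty).
\]
In particular:
\begin{itemize}
\item[\rm(i)] $\sup_{t>0}t^{1-1/p}\|u^\tau(t)-u(t)\|_p\le C\ve$ for $1\le p\le\infty$.
\item[\rm(ii)] If $u_0\in E$, then $u,u^\tau\in\X$ and $\|u^\tau-u\|_\X\le C\ve\|u_0\|_E$.
\item[\rm(iii)] Let $\mathcal L$ be a Banach space of distributions on which convolution by $L^1$ functions and multiplication by bounded continuous functions are bounded bilinear operations. If $u_0\in\mathcal L$, then $\sup_{t>0}\|u^\tau(t)-u(t)\|_{\mathcal L}\le C'\ve\|u_0\|_{\mathcal L}$, where $C'=C'(M_0,\mathcal L)$.
\end{itemize}
Here $\ve\le C\tau^{1/2}$ if $\f_0=0$, and $\ve=\tau$ for well prepared data.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{T:main} and~\ref{T:point} with $T=\infty$ and $K=\max\{1,K(M_0)\}$. For (ii), use $(t+|x|^2)e^{2t\Delta}u_0\le\|u_0\|_E$. For (iii), observe that $u^\tau(t)-u(t)$ is the product of $g_{2t}*u_0$ and a continuous function bounded by $C\ve$.
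\end{proof}

Part (iii) covers $L^1$ and the shift invariant spaces of local measures used in \cite[Theorem 4.2]{BB}. Part (ii) and Remark~\ref{R:thr} settle the question of \cite{BB} for nonnegative solutions: if $0\le u_0\in E$ and $\f_0=0$, the parabolic-elliptic limit holds in $\X$ if and only if $M<8\pi$.

\begin{remark}
Let $u_0\ge0$ have arbitrary finite mass and atoms smaller than $8\pi$, and let $d_0<\infty$. By (A), Theorems~\ref{T:main} and~\ref{T:point} apply for every $T<T^*$. Thus, for small $\tau$, the system (PP) has a solution on $(0,T]$, and it converges with the same rates. In particular, the lower limit of its existence time as $\tau\searrow0$ is at least $T^*$.
\end{remark}

\begin{remark}
Take $\f_0=0$ and $\tau\le\tau_0(M_0)$ in Theorem~\ref{T:sub}. By uniqueness, the solution $U_M^\tau$ of (PP) with the datum $M\delta_0$ is self-similar. For any $u_0\ge0$ of mass $M\le M_0$, Lemma~\ref{L:comp}(iii) and uniqueness show that the rescalings of $u^\tau$ at $(0,\ell)$ converge pointwise to $U_M^\tau$ as $\ell\to\infty$. The masses agree, so Scheff\'e's lemma gives $\|u^\tau(t)-U_M^\tau(t)\|_1\to0$ as $t\to\infty$. Unlike \cite{CM}, this provides no rate in $t$, but it requires neither radial symmetry nor closeness to the profile.
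\end{remark}

\section{Optimality of the convergence rates}\label{S:opt}

Each of the two rates is attained by a fixed datum, which can be taken arbitrarily small in $E$.

\begin{theorem}\label{T:opt}
{\rm(i)} Let $u_0=a{\bf1}_B$, where $B$ is the unit disc and $0<a<8$, and let $\f_0=0$. Then, at $x_0=(1,0)$,
\[
\lim_{\tau\to0}\tau^{-1/2}(u^\tau-u)(x_0,\tau)=\frac a{4\pi^{3/2}}\int_0^1\!\!\int_Be^{\sigma\Delta}u_0\dd x\dd\sigma>0 .
\]
Hence $\|u^\tau-u\|_\X\ge c\tau^{1/2}$ for some $c>0$ and all small $\tau$.

{\rm(ii)} Let $u_0=m\delta_0$, $0<m<8\pi$, and $\nabla\f_0=W_0u_0$. Then $\|u^\tau-u\|_\X\ge c\tau$ for some $c>0$ and all small $\tau$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{T:point}, $u$ and $u^\tau$ are bounded in $L^1\cap L^\infty$, uniformly in $t$ and in small $\tau$. By \eqref{DW},
\[
\|W_\tau w(t)\|_\infty\le C\sup_{s\le t}\bigl(\|w(s)\|_1+\|w(s)\|_\infty\bigr),\qquad0\le\tau\le1,
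\]
so both drifts are uniformly bounded. Put $z=e^{t\Delta}u_0$. For $t\le\tau$, the integral equations show that $u-z$ and $u^\tau-z$ are $O(\tau^{1/2})$ in $L^1\cap L^\infty$. Applying \eqref{id} to $z$, we get, uniformly in $Q_\tau$,
\[
u^\tau\nabla\f^\tau-u\nabla\f=z(W_\tau-W_0)z+O(\tau^{1/2})=-zP_{t/\tau}u_0+O(\tau^{1/2}).
\]
Insert this into \eqref{DW}, with $s=\tau\sigma$ and the space variable $x_0+\sqrt\tau y$. Up to an error $O(\tau^{1/2})$, the quantity $\tau^{-1/2}(u^\tau-u)(x_0,\tau)$ equals
\[
\int_0^1\!\!\int\nabla g_{1-\sigma}(-y)\cdot(P_\sigma u_0)(x_0+\sqrt\tau y)\;z(x_0+\sqrt\tau y,\tau\sigma)\dd y\dd\sigma .
\]
The last factor tends to $a\,e^{\sigma\Delta}H(y)$, where $H={\bf1}_{\{y_1<0\}}$. By dominated convergence, the integral tends to
\[
a\,(\nabla e^{\Delta}H)(0)\cdot\int_0^1(P_\sigma u_0)(x_0)\dd\sigma.
\]
Now $(\nabla e^\Delta H)(0)=-x_0/(2\sqrt\pi)$, and by radial symmetry $(P_\sigma u_0)(x_0)=-\frac{x_0}{2\pi}\int_Be^{\sigma\Delta}u_0$. This proves (i).

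(ii) Here $u=U=U_m$. By self-similarity and radial symmetry, $\partial_tW_0U=G$, where $G(x,t)=xU(x,t)/(2t)$. Integrating the derivative of $s\mapsto e^{(t-s)\Delta/\tau}W_0U(s)$ over $(0,t)$, we find
\[
\zeta_\tau(t)=-\tau\int_0^{t/\tau}e^{\sigma\Delta}G(t-\tau\sigma)\dd\sigma .
\]
Therefore $-\tau^{-1}\D(U\zeta_\tau)(0,1)$ equals
\[
\int_0^1\!\!\int\frac{g_{1-t}(x)U(x,t)}{2(1-t)}\int_0^{t/\tau}x\cdot\bigl(e^{\sigma\Delta}G(t-\tau\sigma)\bigr)(x)\dd\sigma\dd x\dd t .
\]
Pairing $y$ with $-y$ in the convolution shows that $x\cdot(e^{\sigma\Delta}G(s))(x)>0$ for $x\ne0$. By Fatou's lemma, the integral has a positive lower limit as $\tau\to0$. So $\|\D(U\zeta_\tau)\|_\X\ge c\tau$ for small $\tau$. On the other hand, $w=u^\tau-U$ satisfies
\[
-\D(U\zeta_\tau)=w+\D(w\nabla\f^\tau+UW_\tau w).
\]
By \eqref{BBest}, the right hand side has norm at most $C\|w\|_\X$, and (ii) follows.
\end{proof}

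The first example shows where the exponent $\frac12$ comes from. During the initial layer, which lasts for a time of order $\tau$, the two drifts differ by a quantity of order one. The edges of the two densities are thus shifted against each other by a distance of order $\tau$, while diffusion has smoothed them only over a length $\tau^{1/2}$.

\begin{thebibliography}{99}

\bibitem{AP} C. L. de Andrade, G. Planas, \emph{On the parabolic-elliptic limit of the parabolic-parabolic fractional Keller--Segel system}, arXiv:2612.07409.

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, \emph{A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case}, Electron. Commun. Probab. 13 (2008), 60--66.

\bibitem{BM} J. Bedrossian, N. Masmoudi, \emph{Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data}, Arch. Ration. Mech. Anal. 214 (2014), 717--801; arXiv:1205.1551.

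\bibitem{BB} P. Biler, L. Brandolese, \emph{On the parabolic-elliptic limit of the doubly parabolic Keller--Segel system modelling chemotaxis}, Studia Math. 193 (2009), 241--261; arXiv:0804.1000.

\bibitem{BDP} A. Blanchet, J. Dolbeault, B. Perthame, \emph{Two-dimensional Keller--Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations 2006, No. 44.

\bibitem{BHTT} L. T. T. Bui, T. K. L. Huynh, B. Q. Tang, B.-N. Tran, \emph{Parabolic-elliptic and indirect-direct simplifications in chemotaxis systems driven by indirect signalling}, arXiv:2508.01436.

\bibitem{CC} V. Calvez, L. Corrias, \emph{The parabolic-parabolic Keller--Segel model in $\R^2$}, Commun. Math. Sci. 6 (2008), 417--447.

\bibitem{CD} J. Campos, J. Dolbeault, \emph{Asymptotic estimates for the parabolic-elliptic Keller--Segel model in the plane}, Comm. Partial Differential Equations 39 (2014), 806--841.

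\bibitem{CM} K. Carrapatoso, S. Mischler, \emph{Uniqueness and long time asymptotics for the parabolic-parabolic Keller--Segel equation}, arXiv:1406.6006.

\bibitem{GG} I. Gallagher, Th. Gallay, \emph{Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity}, Math. Ann. 332 (2005), 287--327.

\bibitem{Ho} T. Hosono, \emph{Boundedness of radial solutions to the parabolic-parabolic Keller--Segel system on the plane with subcritical mass}, arXiv:2610.28230.

\bibitem{KO1} M. Kurokiba, T. Ogawa, \emph{Singular limit problem for the Keller--Segel system and drift-diffusion system in scaling critical spaces}, J. Evol. Equ. 20 (2020), 421--457.

\bibitem{KO2} M. Kurokiba, T. Ogawa, \emph{Singular limit problem for the two-dimensional Keller--Segel system in scaling critical space}, J. Differential Equations 269 (2020), 8959--8997.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space}, Adv. Differential Equations 18 (2013), 1189--1208.

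\bibitem{Mi} M. Mizukami, \emph{The fast signal diffusion limit in a Keller--Segel system}, arXiv:1711.04328.

\bibitem{Na} T. Nagai, \emph{Global existence and decay estimates of solutions to a parabolic-elliptic system of drift-diffusion type in $\R^2$}, Differential Integral Equations 24 (2011), 29--68.

\bibitem{OS} T. Ogawa, T. Suguro, \emph{Maximal regularity of the heat evolution equation on spatial local spaces and application to a singular limit problem of the Keller--Segel system}, Math. Ann. 387 (2023).

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations}, Indiana Univ. Math. J. 56 (2007), 879--908.

\bibitem{Ra} A. Raczy\'nski, \emph{Stability property of the two-dimensional Keller--Segel model}, Asymptot. Anal. 61 (2009), 35--59.

\bibitem{RTY} C. Reisch, B.-N. Tran, J. Yang, \emph{Rigorous fast signal diffusion limit and convergence rates with the initial layer effect in a competitive chemotaxis system}, arXiv:2405.17392.

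\bibitem{WWX} Y. Wang, M. Winkler, Z. Xiang, \emph{The fast signal diffusion limit in Keller--Segel(-fluid) systems}, arXiv:1805.05263.

\bibitem{We} D. Wei, \emph{Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation}, J. Funct. Anal. 274 (2018), 388--401.

\end{thebibliography}

\end{document}
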